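\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Quasi-Strict Equilibria in Games Without Odd Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a quasi-strict equilibrium, every player uses all of her best responses and no other actions.
Such equilibria exist in all two-player games, by a theorem of Norde, but not in all three-player games.
We show that the obstacle to existence is an odd cycle in the digraph that records whose actions affect whose payoffs.
All finite games on a given digraph have a quasi-strict equilibrium if and only if the digraph has no directed cycle of odd length.
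This generalizes both Norde's theorem and Richardson's theorem on kernels.
The proof also settles the complexity of the two-player case: finding a quasi-strict equilibrium is PPAD-complete, and thus no harder than finding an arbitrary Nash equilibrium.
For polymatrix games, we determine the complexity for every fixed digraph.
\end{abstract}

\section{Introduction}

Quasi-strictness is one of the oldest refinements of Nash equilibrium.
While Nash equilibrium requires that players use only best responses, it allows them to ignore some of these, and an equilibrium may hinge on their doing so.
\citet{Har73} therefore proposed to require that every best response be played with positive probability, and he showed that all equilibria of almost all games have this property.
Many games of interest, such as the normal forms of extensive games, are not generic, however, and for them existence is a delicate matter.
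It holds for two-player zero-sum games \citep{BKS50} and fails for three-player games \citep{vD83}.
The case of two-player games remained unresolved until \citet{Nor99} proved that they always have a quasi-strict equilibrium.

These results leave two questions.
The first is what makes two-player games special, and whether existence can be guaranteed for more players without restricting the number of actions or assuming generic payoffs.
The second is how hard it is to find the equilibria that Norde's theorem promises.
\citet{BF08} showed that linear programming suffices for zero-sum games and that deciding existence is NP-hard for more than two players.
For general two-player games, the problem is PPAD-hard because finding any Nash equilibrium is \citep{CDT09}.
Whether it belongs to PPAD has, to our knowledge, remained open.
The usual remedy for degeneracy does not help, since a limit of quasi-strict equilibria of perturbed games need not be quasi-strict.

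This paper answers both questions.
We describe the dependencies in a game by a digraph on the players, with an arc from $w$ to $v$ if the action of $w$ may affect the payoff of $v$.
Our main result is that all games on a digraph have a quasi-strict equilibrium if and only if the digraph has no directed cycle of odd length (Theorem~\ref{thm:main}).
Two-player games are thus special only in that they have no room for an odd cycle.

Section~\ref{sec:bipartite} contains the core of the argument.
It concerns games in which the players form two sides and are affected only by players on the other side.
In these games, every component of Nash equilibria with nonzero index contains a quasi-strict equilibrium.
Section~\ref{sec:digraphs} derives the main result.
Section~\ref{sec:polymatrix} shows that, for polymatrix games, the proof is a polynomial-time reduction to a problem in PPAD.
It follows that the two-player problem is PPAD-complete, and we obtain a complexity trichotomy for polymatrix games on any fixed digraph.
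Section~\ref{sec:symmetric} shows that symmetry of the game is no substitute for the absence of odd cycles.

The proof can be compared with the familiar technique of smoothing best responses, as in the logarithmic perturbations of \citet{Har73} or the quantal responses of \citet{MP95}.
We, too, let the probability of an action be a decreasing function of its regret.
But we do not let the smoothing vanish, because the probability and the regret of an action may then both tend to zero.
Instead, we round a single fixed point.
The strategies of one side determine this side's probabilities and the other side's regrets, so the two sides can be rounded separately, and at different scales.
The smoothing is chosen such that the two roundings agree on the actions to be used.

Games whose dependencies are described by a graph were introduced by \citet{KLS01}.
Our main result contains the theorem of \citet{Ric53} that every finite digraph without odd cycles has a kernel, and the step from two-sided games to arbitrary digraphs follows the standard proof of that theorem.
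Separating large from small quantities at a gap between their magnitudes is a known device in linear programming \citep[see, e.g.,][]{VY96}.
For isolated equilibria of two-player games, the connection between quasi-strictness and robustness to perturbations is due to \citet{Jan81}.

\section{The Model}

Let $V$ be a finite set of players.
Each player $v$ has a nonempty finite set $L_v$ of actions.
We take these sets to be disjoint, write $L$ for their union, and let $N=|L|$.
A strategy of $v$ is a probability distribution on $L_v$, and a profile $x=(x_\ell)_{\ell\in L}$ consists of one strategy for each player.
The set of profiles is denoted by $X$, and the support of $x\in X$ is $\{\ell\in L\colon x_\ell>0\}$.
Distances refer to the maximum norm.

A game specifies a payoff for every player and every combination of actions.
For $\ell\in L_v$, let $u_\ell(x)$ be the expected payoff of $v$ if she plays $\ell$ and all other players follow $x$.
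The \emph{regret} of $\ell$ is
\[
    r_\ell(x)=\max_{\ell'\in L_v}u_{\ell'}(x)-u_\ell(x).
\]
Regrets are continuous and nonnegative, and $\ell$ is a best response if and only if $r_\ell(x)=0$.
A profile $x$ is a Nash equilibrium if, for every $\ell\in L$, at least one of $x_\ell$ and $r_\ell(x)$ is zero.
It is a \emph{quasi-strict equilibrium} if, for every $\ell\in L$,
\[
    \text{exactly one of } x_\ell \text{ and } r_\ell(x) \text{ is zero.}
    \tag{quasi-strictness}
\]
Both notions are invariant under positive affine transformations of the payoffs.

All digraphs are finite and have no loops, and all cycles are directed.
Two opposite arcs form a cycle of length two.
If $D$ is a digraph with vertex set $V$, a \emph{game on $D$} is a game in which the payoff of each player $v$ depends only on her own action and on the actions of the players $w$ with $w\to v$.
A game is \emph{bipartite} if $V$ can be partitioned into two possibly empty sides such that no player's payoff depends on the action of another player on the same side.
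Every two-player game is bipartite.
A \emph{polymatrix game on $D$} is a game of the form
\[
    u_\ell(x)=b_\ell+\sum_{w\colon w\to v}\ \sum_{j\in L_w}A_{\ell j}\,x_j
    \qquad\text{for all } v\in V \text{ and } \ell\in L_v.
\]
Every two-player game is a polymatrix game on the cycle of length two.
In computational statements, the coefficients $b_\ell$ and $A_{\ell j}$ are rational numbers given in binary.

Finally, we recall the index of equilibria.
The Nash equilibria are the fixed points of the map $G\colon X\to X$ of \citet{Nas51}, which is given for $\ell\in L_v$ by
\[
    G(x)_\ell=\frac{x_\ell+g_\ell(x)}{1+\sum_{j\in L_v}g_j(x)},
    \qquad\text{where}\qquad
    g_\ell(x)=\max\Big\{0,\ u_\ell(x)-\sum_{j\in L_v}x_ju_j(x)\Big\}.
\]
They form finitely many connected components \citep{KM86}.
Let $C$ be a component, and let $U\supseteq C$ be a relatively open subset of $X$ whose closure contains no equilibrium outside $C$.
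The \emph{index} of $C$ is the fixed point index of $G$ on $U$.
We use two of its standard properties \citep[see, e.g.,][]{McL18}.
First, the indices of all components sum to one.
Second, suppose that $C$ has nonzero index and that $F\colon X\to X$ is continuous.
If none of the maps $tF+(1-t)G$ with $t\in[0,1]$ has a fixed point on the boundary of $U$ relative to $X$, then $F$ has a fixed point in $U$.

\section{Bipartite Games}\label{sec:bipartite}

Throughout this section, we fix a bipartite game and assume without loss of generality that all payoffs, and hence all regrets, lie in $[0,1]$.
A \emph{half-profile} $y$ consists of one strategy for each player on one side, and we write $x=(x^1,x^2)$ for the two halves of a profile.
The actions of the players on the side of $y$ are its \emph{own} actions, and all other actions are its \emph{opposing} actions.
Since the game is bipartite, $y$ determines the regret $r_\ell(y)$ of every opposing action $\ell$.

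A half-profile $y$ \emph{realizes} a set $S\subseteq L$ if the own actions in $S$ are exactly those with $y_\ell>0$ and the opposing actions in $S$ are exactly those with $r_\ell(y)=0$.
Thus, $x$ is a quasi-strict equilibrium with support $S$ if and only if both $x^1$ and $x^2$ realize $S$.
Note that, once $S$ is given, these are two separate conditions on $x^1$ and $x^2$.

We will also need an approximate version of this notion.
For $\varepsilon,\delta>0$, we say that $y$ \emph{realizes $S$ with gap $(\varepsilon,\delta)$} if
\begin{align*}
    y_\ell&\ge\varepsilon \quad\text{for own actions } \ell\in S, &
    r_\ell(y)&\le\delta \quad\text{for opposing actions } \ell\in S,\\
    y_\ell&\le\delta \quad\text{for own actions } \ell\notin S, &
    r_\ell(y)&\ge\varepsilon \quad\text{for opposing actions } \ell\notin S.
\end{align*}
If the gap is wide enough, such a half-profile can be rounded.

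\begin{lemma}\label{lem:rounding}
    For all $\varepsilon,\eta>0$, there is $\delta(\varepsilon,\eta)>0$ with the following property.
    If a half-profile $y$ realizes a set $S$ with gap $(\varepsilon,\delta)$ for some $\delta\le\delta(\varepsilon,\eta)$, then $S$ is realized by a half-profile of the same side at distance less than $\eta$ from $y$.
\end{lemma}
\begin{proof}
    Otherwise, there is a sequence of counterexamples with $\delta\to0$.
    By passing to a subsequence, we may assume that they all have the same side and the same set $S$, and that the half-profiles converge to some $y^*$.
    By continuity, the quantities bounded above by $\delta$ vanish at $y^*$, and those bounded below by $\varepsilon$ are positive at $y^*$.
    Hence, $y^*$ realizes $S$.
    All but finitely many of the counterexamples are at distance less than $\eta$ from $y^*$, a contradiction.
\end{proof}

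It remains to find two half-profiles that realize the same set with wide gaps.
A \emph{ladder} is a sequence
\[
    1=\varepsilon_0>\varepsilon_1>\dots>\varepsilon_{N+1}>0.
\]
Its gaps are the pairs
\[
    \gamma_k=\Big(\frac{\varepsilon_k}{2N},\ 2\varepsilon_{k+1}\Big)
    \qquad\text{for } k=0,\dots,N.
\]
Let $\varphi\colon[0,1]\to[\varepsilon_{N+1},1]$ be the function that turns the ladder upside down: it satisfies
\[
    \varphi(\varepsilon_k)=\varepsilon_{N+1-k}\qquad\text{for } k=0,\dots,N+1,
\]
is affine between consecutive rungs, and equals $1$ on $[0,\varepsilon_{N+1}]$.
This function is continuous and nonincreasing.
The \emph{response map} of the ladder is the continuous map $F\colon X\to X$ with
\[
    F(x)_\ell=\frac{\varphi(r_\ell(x))}{\sum_{j\in L_v}\varphi(r_j(x))}
    \qquad\text{for all } v\in V\text{ and }\ell\in L_v.
\]
Every player has an action with regret zero, so the denominator lies in $[1,N]$.
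Therefore,
\begin{equation}\label{eq:response}
    \frac{\varphi(r_\ell(x))}{N}\le F(x)_\ell\le\varphi(r_\ell(x)).
\end{equation}
The next lemma allows for approximate fixed points, which will be needed in Section~\ref{sec:polymatrix}.

\begin{lemma}\label{lem:ladder}
    Let $F$ be the response map of a ladder, and let $x\in X$ satisfy $\frac12F(x)_\ell\le x_\ell\le 2F(x)_\ell$ for all $\ell\in L$.
    Then, there are $k\in\{0,\dots,N\}$ and $S\subseteq L$ such that $x^1$ realizes $S$ with gap $\gamma_k$ and $x^2$ realizes $S$ with gap $\gamma_{N-k}$.
\end{lemma}
\begin{proof}
    The open intervals $I_k=(\varepsilon_{k+1},\varepsilon_k)$ for $k=0,\dots,N$ are pairwise disjoint.
    Say that an action $\ell$ of side~2 excludes $k$ if $r_\ell(x)\in I_k$, and that an action $\ell$ of side~1 excludes $k$ if $r_\ell(x)\in I_{N-k}$.
    Each of the $N$ actions excludes at most one of the $N+1$ values, so some $k$ is not excluded.
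    Let $S$ consist of the actions of side~2 with regret at most $\varepsilon_{k+1}$ and the actions of side~1 with regret at most $\varepsilon_{N-k+1}$.

    By \eqref{eq:response}, we have $\varphi(r_\ell(x))/(2N)\le x_\ell\le2\varphi(r_\ell(x))$ for all $\ell$.
    Since $\varphi$ is nonincreasing and $k$ is not excluded, every action $\ell$ of side~2 satisfies
    \begin{align*}
        r_\ell(x)&\le\varepsilon_{k+1} &&\text{and} & x_\ell&\ge\varepsilon_{N-k}/(2N) &&\text{if } \ell\in S,\\
        r_\ell(x)&\ge\varepsilon_{k} &&\text{and} & x_\ell&\le2\varepsilon_{N-k+1} &&\text{if } \ell\notin S,
    \intertext{and every action $\ell$ of side~1 satisfies}
        r_\ell(x)&\le\varepsilon_{N-k+1} &&\text{and} & x_\ell&\ge\varepsilon_{k}/(2N) &&\text{if } \ell\in S,\\
        r_\ell(x)&\ge\varepsilon_{N-k} &&\text{and} & x_\ell&\le2\varepsilon_{k+1} &&\text{if } \ell\notin S.
    \end{align*}
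    The bounds on the regrets of side~2 and the probabilities of side~1 show that $x^1$ realizes $S$ with gap $\gamma_k$.
    The other four bounds show that $x^2$ realizes $S$ with gap $\gamma_{N-k}$.
\end{proof}

\begin{theorem}\label{thm:bipartite}
    Every bipartite game has a quasi-strict equilibrium.
    Moreover, every component of Nash equilibria with nonzero index contains one.
\end{theorem}
\begin{proof}
    Let $\eta>0$.
    Choose a ladder one rung at a time such that $\varepsilon_1\le\eta$ and
    \[
        2\varepsilon_{k+1}\le\delta\Big(\frac{\varepsilon_k}{2N},\eta\Big)\qquad\text{for } k=0,\dots,N,
    \]
    and let $F$ be its response map.
    If $x$ is a fixed point of $F$, then Lemma~\ref{lem:ladder} yields a set $S$ that $x^1$ and $x^2$ each realize with one of the gaps of the ladder.
    Applying Lemma~\ref{lem:rounding} to both halves, we obtain a quasi-strict equilibrium with support $S$ at distance less than $\eta$ from $x$.
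    Since $F$ has a fixed point by Brouwer's theorem, this proves the first statement.

    For the second statement, let $C$ be a component with nonzero index, and let $U$ be as in the definition of the index.
    For $x,y\in X$, define
    \[
        \rho(y,x)=\sum_{\ell\in L}y_\ell\,r_\ell(x).
    \]
    The boundary $\partial U$ is compact and contains no equilibrium, so there is $c>0$ with $\rho(x,x)\ge c$ for all $x\in\partial U$.
    The equilibria outside $C$ form a compact set that is disjoint from the closure of $U$.
    We may thus choose $\eta<c/N$ so small that all equilibria at distance less than $\eta$ from $U$ belong to $C$.
    By the first paragraph, it suffices to show that $F$ has a fixed point in $U$.

    Let $x\in\partial U$.
    Every $r\in[0,1]$ satisfies $r\le\varepsilon_1$ or $\varphi(r)\le\varepsilon_N\le\varepsilon_1$, and hence $r\varphi(r)\le\eta$.
    Together with \eqref{eq:response}, this gives
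    \[
        \rho(F(x),x)\le N\eta<\rho(x,x).
    \]
    The map $G$ keeps the strategy of each player who uses only best responses.
    For every other player, it mixes her strategy, with positive weight, with actions whose regret is smaller than her expected regret.
    There is such a player because $x$ is not an equilibrium, so $\rho(G(x),x)<\rho(x,x)$.
    As $\rho$ is linear in its first argument, no convex combination of $F(x)$ and $G(x)$ equals $x$.
    Hence, $F$ has a fixed point in $U$.
\end{proof}

For two players, the first statement is the theorem of \citet{Nor99}.
Observe that its proof does not rely on the polyhedral structure of two-player games, but only on the continuity of regrets.
The following example shows why the two sides have to be rounded at different scales.

\begin{example}\label{ex:two}
    Consider the symmetric two-player game
    \[
        \begin{pmatrix}(0,0)&(1,1)\\(1,1)&(1,1)\end{pmatrix},
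    \]
    and let $t_1$ and $t_2$ be the probabilities with which the players choose their first action.
    The regret of the first action is $t_2$ for player~1 and $t_1$ for player~2.
    A profile is therefore a quasi-strict equilibrium if and only if one of $t_1,t_2$ is zero and the other lies in $(0,1)$.
    We have $N=4$, and the response map has a fixed point with $t_1=t_2=t$, where $t=\varphi(t)/(1+\varphi(t))$.
    Any rounding that treats the players alike keeps both probabilities positive or sets both to zero, and thus fails.
    If $\varepsilon_3<\varepsilon_2/2$, then $t\in(\varepsilon_3,\varepsilon_2)$, so the proof of Lemma~\ref{lem:ladder} excludes exactly the symmetric choice $k=2$.
    For every other $k$, the same number $t$ counts as a large probability for one player and as a small probability for the other.
\end{example}

The assumption on the index in Theorem~\ref{thm:bipartite} cannot be dropped.
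If two players with two actions each receive $1$ when both choose their first action and $0$ otherwise, then the profile in which both choose their second action is an isolated equilibrium that is not quasi-strict.

\section{Games on Digraphs}\label{sec:digraphs}

We now determine the digraphs on which existence is guaranteed.
The counterexamples come from kernels.
A set $K$ of vertices of a digraph $H$ is a \emph{kernel} if, for every vertex $\ell$,
\[
    \ell\in K \quad\text{if and only if}\quad \text{there is no } j\in K \text{ with } j\to\ell.
\]
Kernels are often defined with all arcs reversed, which makes no difference for the results we cite.

Suppose that the vertices of $H$ are distributed among the players such that no arc joins two vertices of the same player.
In the resulting \emph{kernel game}, the actions of a player are her vertices and one additional \emph{safe} action.
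The safe action always yields $0$, and a vertex $\ell$ yields $u_\ell(x)=-\sum_{j\colon j\to\ell}x_j$.
This is a polymatrix game.

\begin{lemma}\label{lem:kernel}
    A profile of a kernel game is a quasi-strict equilibrium if and only if its support consists of all safe actions and a kernel of $H$.
\end{lemma}
\begin{proof}
    No action yields a positive payoff, so the safe actions are always best responses.
    A vertex $\ell$ is a best response if and only if no vertex $j$ with $j\to\ell$ is in the support.
    Equating the support with the set of best responses gives the claim.
\end{proof}

\begin{theorem}\label{thm:main}
    For every digraph $D$, the following statements are equivalent.
    \begin{enumerate}
        \item[(i)] $D$ has no cycle of odd length.
        \item[(ii)] Every game on $D$ has a quasi-strict equilibrium.
        \item[(iii)] Every polymatrix game on $D$ with two actions per player has a quasi-strict equilibrium.
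    \end{enumerate}
\end{theorem}
\begin{proof}
    Assume (i), and consider a game on $D$.
    Order the strongly connected components $W_1,\dots,W_m$ of $D$ such that no arc leads from a later component to an earlier one.
    Fix a component $W_i$ and a vertex $w\in W_i$.
    Every closed walk has even length, since it decomposes into cycles.
    For each $v\in W_i$, all walks from $w$ to $v$ can be closed by the same walk from $v$ to $w$, so their lengths have the same parity.
    This parity partitions $W_i$ into two sides, and every arc within $W_i$ joins different sides.

    We choose the strategies one component at a time.
    The payoffs of the players in $W_i$ do not depend on later components.
    Hence, once the strategies of $W_1,\dots,W_{i-1}$ are fixed, the players in $W_i$ face a bipartite game.
    We let them play a quasi-strict equilibrium of this game, which exists by Theorem~\ref{thm:bipartite}.
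    Subsequent choices do not change their regrets, so the resulting profile is a quasi-strict equilibrium.
    This proves (ii).

    Clearly, (ii) implies (iii).
    Finally, suppose that $D$ has an odd cycle.
    Let $H$ be obtained from $D$ by deleting all arcs that are not on this cycle, and give each player her own vertex.
    The kernel game is a polymatrix game on $D$ with two actions per player.
    Membership in a kernel of $H$ would have to alternate along the cycle, so $H$ has no kernel.
    By Lemma~\ref{lem:kernel}, (iii) fails.
\end{proof}

\begin{remark}[Richardson's theorem]
    If $D$ has no odd cycle, we can apply Theorem~\ref{thm:main} to the kernel game of $H=D$ in which each player has her own vertex.
    Lemma~\ref{lem:kernel} then shows that $D$ has a kernel, which is the theorem of \citet{Ric53} for finite digraphs.
\end{remark}

\section{Polymatrix Games}\label{sec:polymatrix}

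In a polymatrix game, the functions $u_\ell$ are affine.
A quasi-strict equilibrium with a given support $S$ therefore exists if and only if the following linear program in the variables $x\in X$, $(\lambda_v)_{v\in V}$, and $\mu\le1$ has a positive value:
\begin{equation}\label{eq:support}
\begin{aligned}
    \text{maximize } \mu \text{ subject to}\quad
    &x_\ell\ge\mu \text{ and } u_\ell(x)=\lambda_v &&\text{for } \ell\in L_v\cap S,\\
    &x_\ell=0 \text{ and } u_\ell(x)\le\lambda_v-\mu &&\text{for } \ell\in L_v\setminus S.
\end{aligned}
\end{equation}
In this case, solving the program yields such an equilibrium in polynomial time.
The difficulty thus lies in finding the support.
Lemma~\ref{lem:ladder} does so, provided that the ladder can be written down with polynomially many bits.
This is ensured by the following quantitative counterpart of Lemma~\ref{lem:rounding}.

\begin{lemma}\label{lem:quantitative}
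    There is a polynomial $P$ with nonnegative integer coefficients such that the following holds for every bipartite polymatrix game of encoding length $\sigma$.
    If a half-profile realizes a set $S$ with gap $(\varepsilon,\delta)$, where $\varepsilon\le1$ and $\delta/\varepsilon<2^{-P(\sigma)}$, then some half-profile of the same side realizes $S$.
\end{lemma}
\begin{proof}
    Let $y$ be the given half-profile.
    We introduce a variable $z_j$ for each own action $j$, a variable $\lambda_w$ for each player $w$ on the other side, and two further variables $\tau$ and $\theta$.
    For an opposing action $\ell\in L_w$, write
    \[
        s_\ell=\lambda_w-\tau b_\ell-\sum_{j}A_{\ell j}z_j,
    \]
    where the sum ranges over the own actions and absent coefficients are zero.
    Consider the linear program that minimizes $\theta$ subject to $\theta\ge0$, $\tau\ge1$, $\sum_{j\in L_v}z_j=\tau$ for each player $v$ on the side of $y$, and
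    \begin{align*}
        z_j&\ge1 \quad\text{for own actions } j\in S, &
        0\le s_\ell&\le\theta \quad\text{for opposing actions } \ell\in S,\\
        0\le z_j&\le\theta \quad\text{for own actions } j\notin S, &
        s_\ell&\ge1 \quad\text{for opposing actions } \ell\notin S.
    \end{align*}
    A feasible solution is given by $z=y/\varepsilon$, $\tau=1/\varepsilon$, $\lambda_w=\max_{\ell\in L_w}u_\ell(y)/\varepsilon$, and $\theta=\delta/\varepsilon$.
    The encoding length of the program is polynomial in $\sigma$, and so is that of its optimal value \citep[see, e.g.,][Chapter~10]{Sch86}.
    Hence, for a suitable $P$, this value is either zero or at least $2^{-P(\sigma)}$.
    Since $\delta/\varepsilon<2^{-P(\sigma)}$, it is zero.

    Take an optimal solution, and let $y'=z/\tau$.
    This is a half-profile that uses exactly the own actions in $S$.
    Every player on the other side has a best response to $y$, which belongs to $S$ because its regret is less than $\varepsilon$.
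    Thus, the smallest value of $s_\ell$ among her actions is zero, which implies that $r_\ell(y')=s_\ell/\tau$ for all opposing actions $\ell$.
    Hence, $y'$ realizes $S$.
\end{proof}

We use two facts about the class PPAD of \citet{Pap94}.
The first concerns families of maps $F\colon X\to X$ on explicitly given rational polytopes.
Suppose that $F$ can be evaluated at rational points in polynomial time and has a Lipschitz constant whose logarithm is polynomially bounded.
Then, given a rational $\xi>0$ in binary, finding a point $x\in X$ with $\|F(x)-x\|<\xi$ is in PPAD \citep[Proposition~2.2]{EY10}.
The second fact is that PPAD is closed under polynomial-time Turing reductions \citep{BJ12}.

\begin{theorem}\label{thm:ppad}
    Given a digraph $D$ without odd cycles and a polymatrix game on $D$, finding a quasi-strict equilibrium is in PPAD.
    In particular, finding a quasi-strict equilibrium of a two-player game is PPAD-complete.
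\end{theorem}
\begin{proof}
    First, consider a bipartite polymatrix game.
    Rescale the payoffs to $[0,1]$, and let $\sigma$ be the resulting encoding length.
    We use the ladder
    \[
        \varepsilon_k=Q^{-k},\qquad\text{where } Q=8N\cdot2^{P(\sigma)}.
    \]
    Its rungs have polynomial encoding length, so the response map $F$ can be evaluated in polynomial time.
    The regrets have Lipschitz constant $2N$, the slopes of $\varphi$ are at most $Q^{N+1}$ in absolute value, and the denominators in the definition of $F$ are at least $1$.
    Thus, $F$ has a Lipschitz constant whose logarithm is polynomially bounded, and finding $x\in X$ with
    \[
        \|F(x)-x\|<\frac{\varepsilon_{N+1}}{2N}
    \]
    is in PPAD.

    By \eqref{eq:response}, all coordinates of $F(x)$ are at least $\varepsilon_{N+1}/N$, so any such $x$ satisfies the assumption of Lemma~\ref{lem:ladder}.
    The set $S$ in the proof of that lemma is computed from $x$ by comparing regrets with rungs.
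    Every gap $(\varepsilon,\delta)$ of the ladder satisfies $\varepsilon\le1$ and $\delta/\varepsilon=4N/Q<2^{-P(\sigma)}$.
    By Lemma~\ref{lem:quantitative}, each side therefore has a half-profile that realizes $S$.
    Hence, there is a quasi-strict equilibrium with support $S$, and we find one by solving \eqref{eq:support}.

    For an arbitrary digraph without odd cycles, we follow the proof of Theorem~\ref{thm:main}.
    Given a quasi-strict equilibrium of the game among the players in $W_1\cup\dots\cup W_{i-1}$, we solve the bipartite polymatrix game that it induces on $W_i$.
    This yields a quasi-strict equilibrium of the game among the players in $W_1\cup\dots\cup W_i$.
    We keep only its support and recompute the probabilities from \eqref{eq:support}.
    In every round, the encoding length of the probabilities is then bounded by the same polynomial in the size of the original game.
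    This is a polynomial-time Turing reduction to the bipartite case.

    Finally, every quasi-strict equilibrium is a Nash equilibrium, and finding a Nash equilibrium of a two-player game is PPAD-hard \citep{CDT09}.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:ppad} lead to a classification of all digraphs.
Its last case strengthens the hardness result of \citet{BF08}, since it already applies to three players each of whom is affected by only one of the other two.

\begin{corollary}\label{cor:trichotomy}
    Let $D$ be a fixed digraph, and consider polymatrix games on $D$.
    \begin{enumerate}
        \item[(i)] If $D$ has no cycle, a quasi-strict equilibrium can be found in polynomial time.
        \item[(ii)] If $D$ has a cycle but no odd cycle, finding a quasi-strict equilibrium is PPAD-complete.
        \item[(iii)] If $D$ has an odd cycle, deciding whether a quasi-strict equilibrium exists is NP-complete.
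    \end{enumerate}
\end{corollary}
\begin{proof}
    For (i), go through the players in topological order, and let each of them randomize uniformly over her best responses.
    In the other two cases, let $v_1\to v_2\to\dots\to v_m\to v_1$ be a cycle, chosen to be odd in case (iii), and give all players outside the cycle a single action.

    For (ii), membership follows from Theorem~\ref{thm:ppad}.
    Finding a symmetric equilibrium of a symmetric two-player game $(M,M^t)$ is PPAD-hard by the result of \citet{CDT09} and symmetrization \citep[see][]{Pap07}.
    We reduce from this problem using imitation \citep{MT10}.
    Every player $v_i$ has one action for each row of $M$; let $y^i$ denote her strategy.
    Action $j$ yields $(My^m)_j$ for $v_1$ and $y^{i-1}_j$ for $v_i$ with $i\ge2$.
    In a Nash equilibrium, the support of $y^i$ is contained in that of $y^{i-1}$ for all $i\ge2$, and the support of $y^1$ consists of best responses to $y^m$ in $M$.
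    Hence, $(y^m,y^m)$ is an equilibrium of $(M,M^t)$.

    For (iii), membership in NP follows by guessing the support and solving \eqref{eq:support}.
    Deciding whether a digraph $H$ has a kernel is NP-complete \citep{Chv73}.
    Obtain $H'$ from $H$ by replacing every arc with a path of length $m$.
    In a kernel of $H'$, membership alternates along the first $m$ vertices of each such path.
    Since $m-1$ is even, the last inner vertex of the path is in the kernel if and only if the initial vertex is.
    Hence, the kernels of $H'$ restrict to kernels of $H$, and every kernel of $H$ extends to one of $H'$.
    Give the vertices of $H$ to $v_1$ and the $i$th inner vertex of each path to $v_{i+1}$.
    The kernel game of $H'$ is then a polymatrix game on $D$.
    By Lemma~\ref{lem:kernel}, it has a quasi-strict equilibrium if and only if $H$ has a kernel.
\end{proof}

The second part of Theorem~\ref{thm:bipartite} also has a consequence for polymatrix games.
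Almost all games have an odd number of Nash equilibria \citep{Wil71,Har73}, whereas a degenerate game may have an even number.
Oddness is restored by counting only the quasi-strict ones.

\begin{corollary}\label{cor:odd}
    If a bipartite polymatrix game has finitely many Nash equilibria, then an odd number of them are quasi-strict.
\end{corollary}
\begin{proof}
    Every equilibrium is a component, so those that are not quasi-strict have index zero by Theorem~\ref{thm:bipartite}.
    Let $x$ be a quasi-strict equilibrium with support $S$.
    Consider the equations in the variables $(x_\ell)_{\ell\in S}$ which state that each player's probabilities sum to one and that her actions in $S$ yield the same payoff as a fixed one among them.
    They form a square system of affine equations, and every solution close to $x$ is an equilibrium by quasi-strictness.
    Since $x$ is isolated, the system is nonsingular.
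    This means that $x$ is regular, and regular equilibria have index $1$ or $-1$ \citep{Rit94,DG00}.
    The claim follows because the indices sum to one.
\end{proof}

\section{Symmetric Games}\label{sec:symmetric}

A game is symmetric if all players choose from copies of the same set of actions and each player's payoff is the same function of her own action and the multiset of the other players' actions.
\citet{BF08} proved that every symmetric game with two actions has a quasi-strict equilibrium, regardless of the number of players.
They also noted that all such equilibria may be asymmetric, as in Example~\ref{ex:two}.
One might therefore hope that symmetry neutralizes odd cycles in general.
This is not the case, because an equilibrium can be forced to assign different roles to the players.

\begin{proposition}\label{prop:symmetric}
    There is a symmetric three-player game with five actions and payoffs in $\{0,1\}$ that has no quasi-strict equilibrium.
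\end{proposition}
\begin{proof}
    The actions are $o$, $p$, $q$, $a$, and $c$.
    A player receives $0$ if her action is blocked by the actions of her two opponents, and $1$ otherwise, where
    \begin{itemize}
        \item $o$ is never blocked,
        \item $p$ is blocked if some opponent plays $p$,
        \item $a$ is blocked if one opponent plays $p$ and the other plays $q$,
        \item $q$ is blocked if one opponent plays $p$ and the other plays $q$, or if some opponent plays $c$, and
        \item $c$ is blocked if some opponent plays $p$, or if both opponents play $a$.
    \end{itemize}
    Since $o$ guarantees the payoff $1$, a player in a quasi-strict equilibrium uses an action if and only if it is blocked with probability zero.
    Suppose that there is such an equilibrium.
    A player uses $p$ if and only if no other player does, so exactly one player, say player~1, uses $p$.
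    Consequently, players~2 and~3 do not use $c$, and each of them uses $a$ if and only if the other does not use $q$.
    Moreover, player~1 uses $c$ unless players~2 and~3 both use $a$.

    If player~1 uses $c$, then players~2 and~3 do not use $q$.
    Hence, both use $a$, so player~1 does not use $c$, a contradiction.
    If player~1 does not use $c$, then players~2 and~3 both use $a$, so neither of them uses $q$.
    But then $q$ is blocked with probability zero for player~2, because nobody uses $c$ and player~3 uses neither $p$ nor $q$.
    Thus, player~2 uses $q$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bohnenblust et~al.(1950)]{BKS50}
H.~F. Bohnenblust, S.~Karlin, and L.~S. Shapley.
Solutions of discrete, two-person games.
In \emph{Contributions to the Theory of Games I}, pages 51--72. Princeton University Press, 1950.

\bibitem[Brandt and Fischer(2008)]{BF08}
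F.~Brandt and F.~Fischer.
On the hardness and existence of quasi-strict equilibria.
In \emph{Proceedings of the 1st International Symposium on Algorithmic Game Theory}, pages 291--302. Springer, 2008.

\bibitem[Buss and Johnson(2012)]{BJ12}
S.~R. Buss and A.~S. Johnson.
Propositional proofs and reductions between NP search problems.
\emph{Annals of Pure and Applied Logic}, 163(9):1163--1182, 2012.

\bibitem[Chen et~al.(2009)]{CDT09}
X.~Chen, X.~Deng, and S.-H. Teng.
Settling the complexity of computing two-player Nash equilibria.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem[Chv\'atal(1973)]{Chv73}
V.~Chv\'atal.
On the computational complexity of finding a kernel.
Report CRM-300, Universit\'e de Montr\'eal, 1973.

\bibitem[Demichelis and Germano(2000)]{DG00}
S.~Demichelis and F.~Germano.
On the indices of zeros of Nash fields.
\emph{Journal of Economic Theory}, 94(2):192--217, 2000.

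\bibitem[Etessami and Yannakakis(2010)]{EY10}
K.~Etessami and M.~Yannakakis.
On the complexity of Nash equilibria and other fixed points.
\emph{SIAM Journal on Computing}, 39(6):2531--2597, 2010.

\bibitem[Harsanyi(1973)]{Har73}
J.~C. Harsanyi.
Oddness of the number of equilibrium points: A new proof.
\emph{International Journal of Game Theory}, 2:235--250, 1973.

\bibitem[Jansen(1981)]{Jan81}
M.~J.~M. Jansen.
Regularity and stability of equilibrium points of bimatrix games.
\emph{Mathematics of Operations Research}, 6(4):530--550, 1981.

\bibitem[Kearns et~al.(2001)]{KLS01}
M.~Kearns, M.~L. Littman, and S.~Singh.
Graphical models for game theory.
In \emph{Proceedings of the 17th Conference on Uncertainty in Artificial Intelligence}, pages 253--260, 2001.

\bibitem[Kohlberg and Mertens(1986)]{KM86}
E.~Kohlberg and J.-F. Mertens.
On the strategic stability of equilibria.
\emph{Econometrica}, 54(5):1003--1037, 1986.

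\bibitem[McKelvey and Palfrey(1995)]{MP95}
R.~D. McKelvey and T.~R. Palfrey.
Quantal response equilibria for normal form games.
\emph{Games and Economic Behavior}, 10(1):6--38, 1995.

\bibitem[McLennan(2018)]{McL18}
A.~McLennan.
\emph{Advanced Fixed Point Theory for Economics}.
Springer, 2018.

\bibitem[McLennan and Tourky(2010)]{MT10}
A.~McLennan and R.~Tourky.
Imitation games and computation.
\emph{Games and Economic Behavior}, 70(1):4--11, 2010.

\bibitem[Nash(1951)]{Nas51}
J.~F. Nash.
Non-cooperative games.
\emph{Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem[Norde(1999)]{Nor99}
H.~Norde.
Bimatrix games have quasi-strict equilibria.
\emph{Mathematical Programming}, 85:35--49, 1999.

\bibitem[Papadimitriou(1994)]{Pap94}
C.~H. Papadimitriou.
On the complexity of the parity argument and other inefficient proofs of existence.
\emph{Journal of Computer and System Sciences}, 48(3):498--532, 1994.

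\bibitem[Papadimitriou(2007)]{Pap07}
C.~H. Papadimitriou.
The complexity of finding Nash equilibria.
In \emph{Algorithmic Game Theory}, chapter~2. Cambridge University Press, 2007.

\bibitem[Richardson(1953)]{Ric53}
M.~Richardson.
Solutions of irreflexive relations.
\emph{Annals of Mathematics}, 58(3):573--590, 1953.

\bibitem[Ritzberger(1994)]{Rit94}
K.~Ritzberger.
The theory of normal form games from the differentiable viewpoint.
\emph{International Journal of Game Theory}, 23:207--236, 1994.

\bibitem[Schrijver(1986)]{Sch86}
A.~Schrijver.
\emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem[van Damme(1983)]{vD83}
E.~van Damme.
\emph{Refinements of the Nash Equilibrium Concept}.
Springer, 1983.

\bibitem[Vavasis and Ye(1996)]{VY96}
S.~A. Vavasis and Y.~Ye.
A primal-dual interior point method whose running time depends only on the constraint matrix.
\emph{Mathematical Programming}, 74:79--120, 1996.

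\bibitem[Wilson(1971)]{Wil71}
R.~Wilson.
Computing equilibria of $N$-person games.
\emph{SIAM Journal on Applied Mathematics}, 21(1):80--87, 1971.

\end{thebibliography}

\end{document}
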